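\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage{times}

\newcommand{\x}{\underline{x}}
\newcommand{\y}{\underline{y}}
\newcommand{\z}{\underline{z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}^+}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem*{defi}{Definition}

\begin{document}

\title{An elementary proof of the characterization of dynamic uniqueness for $g$-chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallesco, Gallo and Takahashi gave seven conditions equivalent to the dynamic uniqueness of a regular kernel, among them the weak-$\ell^2$ criterion. We give a short, self-contained proof of their theorem which uses neither entropy theory nor stationary measures. The main step is a Baire category argument: if the laws of the future are dominated by one measure, then their mutual total variation distances are bounded away from one. Tail triviality and absolute continuity then follow together from L\'evy's zero-one law. This argument also repairs a step of the original proof, and an example shows that the continuity of the kernel is indispensable in that step.
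\end{abstract}

\section{Introduction}

Fix a finite alphabet $S$. We call $\X^-=S^{\{-1,-2,\ldots\}}$ the space of \emph{pasts} and $\X^+=S^{\{0,1,\ldots\}}$ the space of \emph{futures}. Both are compact and metrizable in the product topology. Let $(X_j)_{j\in\Z}$ be the coordinates on $\X=S^{\Z}$, let $\F_I=\sigma(X_j:j\in I)$, and put
\[
\F=\F_{\Z},\qquad \F^-=\F_{(-\infty,-1]},\qquad \F^+=\F_{[0,\infty)},\qquad \T=\bigcap_{n\ge0}\F_{[n,\infty)}.
\]
We identify $\F^+$ with the Borel $\sigma$-algebra of $\X^+$. Given a past $\x=(x_{-1},x_{-2},\ldots)$ and a word $w=(w_0,\ldots,w_{n-1})\in S^n$, the past seen after the emission of $w$ is
\[
w\x=(w_{n-1},\ldots,w_0,x_{-1},x_{-2},\ldots).
\]
The word $(\omega_0,\ldots,\omega_n)$ is abbreviated to $\omega_0^n$. It is empty if $n=-1$.

A \emph{kernel} is a measurable map $g:\X^-\to[0,1]$ with $\sum_{a\in S}g(a\x)=1$ for every $\x$. It is \emph{strongly non-null} if $\gamma:=\inf g>0$, and \emph{regular} if it is moreover continuous. The \emph{$g$-chain} started from $\x$ is the probability $P^{\x}$ on $(\X,\F)$ under which the negative coordinates equal $\x$ and
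\begin{equation}\label{eq:chain}
P^{\x}[X_0^{n-1}=w]=\prod_{k=0}^{n-1}g(w_0^k\x),\qquad w\in S^n .
\end{equation}
For $\lambda$ in the set $\M$ of probabilities on $\X^-$, let $P^\lambda=\int P^{\x}\lambda(d\x)$. A stationary measure of this form is a \emph{$g$-measure}. Every continuous kernel has one \citep{keane}.

\begin{defi}[\citealp{ggt}]
A kernel has \emph{dynamic uniqueness} if the restriction of $P^{\x}$ to $\T$ does not depend on $\x\in\X^-$.
\end{defi}

The main theorem of \citet{ggt} characterizes this property for regular kernels. Its central assertion is that dynamic uniqueness is equivalent to an almost sure form of the square summability condition of \citet{jo}. Our aim is a simpler proof of the whole theorem.

The original proof starts from an extremal $g$-measure, whose past tail is trivial. It transfers this triviality to the future tail by the entropy theory of \citet{rs}. It also invokes a coupling theorem from \citet{thorisson2000}, a theorem of \citet{es} on likelihood ratios, and the predictable criterion for absolute continuity in \citet{js}. We know of no other proof of the full statement. Later extensions of the sufficiency of the criterion \citep{fgp,ggt2025} also rely on quoted absolute continuity theorems.

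The proof below needs only basic measure theory, martingale convergence and Baire's theorem. Its new ingredient is the passage through two auxiliary conditions, domination and uniform overlap, which settles five of the eight original conditions in one argument. The other three conditions are attached to these by classical facts, which we also prove in full.

\section{Results}

We first complete the vocabulary. A probability is \emph{trivial} on $\T$ if it takes only the values $0$ and $1$ there. A probability $P$ on $(\X,\F)$ is \emph{mixing} if
\[
\lim_{n\to\infty}\sup_{A\in\F_{[n,\infty)}}\big|P[A\cap B]-P[A]P[B]\big|=0\qquad\text{for every }B\in\F.
\]
For a coupled pair of processes $(X,X')$, the \emph{coupling time} is $\Theta=\inf\{t\ge0:X_j=X'_j\text{ for all }j\ge t\}$. We write $\mu_{\x}=P^{\x}|_{\F^+}$ for the law of the future, and $\|\mu-\nu\|=\sup_{B\in\F^+}|\mu(B)-\nu(B)|$.

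\begin{defi}
A kernel $g$ satisfies the \emph{weak-$\ell^2$ criterion} if, for all $\x,\y\in\X^-$,
\begin{equation}\label{eq:l2}
\sum_{n=0}^\infty\sum_{a\in S}\big(g(a\omega_0^n\x)-g(a\omega_0^n\y)\big)^2<\infty\qquad\text{for $\mu_{\x}$-a.e.\ }\omega .
\end{equation}
\end{defi}

In the next statement, the equivalence of (i)--(viii) is Theorem~1 of \citet{ggt}, with the same numbering. Conditions (ix) and (x) are the auxiliary ones.

\begin{theo}\label{theo:main}
For a regular kernel $g$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $g$ has dynamic uniqueness.
\item $\sup_{B\in\F_{[n,\infty)}}|P^{\x}[B]-P^{\y}[B]|\to0$ as $n\to\infty$, for all $\x,\y\in\X^-$.
\item For all $\x,\y\in\X^-$, some coupling $\tilde P$ of $P^{\x}$ and $P^{\y}$ has $\tilde P[\Theta<\infty]=1$.
\item The measures $P^\lambda$, $\lambda\in\M$, all agree on $\T$.
\item Every $P^\lambda$, $\lambda\in\M$, is trivial on $\T$.
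\item Every $P^\lambda$, $\lambda\in\M$, is mixing.
\item $\mu_{\x}\ll\mu_{\y}$ for all $\x,\y\in\X^-$.
\item $g$ satisfies the weak-$\ell^2$ criterion.
\item \emph{(Domination.)} There is a probability $\nu$ on $\X^+$ such that $\mu_{\x}\ll\nu$ for all $\x\in\X^-$.
\item \emph{(Uniform overlap.)} There is $\delta>0$ such that $\|\mu_{\x}-\mu_{\y}\|\le1-\delta$ for all $\x,\y\in\X^-$.
\end{enumerate}
\end{theo}

The core of the proof is the chain
\[
\text{(i) or (vii)}\ \Longrightarrow\ \text{(ix)}\ \Longrightarrow\ \text{(x)}\ \Longrightarrow\ \text{(i), (iv), (v) and (vii)}.
\]
The middle implication is the only place where continuity is used. It adapts the classical category argument that produces points of norm continuity of a weakly continuous map with separable range. The last implication is the martingale argument behind the zero-two laws of \citet{os} and \citet{derriennic}. The closest earlier result is the local zero-two law of \citet[Theorem~2.1]{tvh}. Applied to the Markov chain of pasts, it shows that (ii) and (v) are equivalent and follow from (x). It does not supply the uniform constant in (x), nor does it relate these conditions to (vii).

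The remaining equivalences are classical, and we claim no novelty for their proofs. That of (i), (ii) and (iii) goes back to \citet{goldstein}; we use the exhaustion argument for couplings along group orbits \citep{thorisson1996,georgii}. For (v) and (vi) we use, like \citet{ggt}, the argument of \citet{bf}. The equivalence of (vii) and (viii) is a case of the criterion of \citet{kls}, which was applied to $g$-chains by \citet{jop}. We derive it by normalizing two powers of the likelihood ratio, an idea found in \citet{vovk}.

A second use of Baire's theorem makes the convergence in (ii) uniform. This strengthens Theorem~2 of \citet{ggt}, which asserts $\beta$-mixing. For explicit rates under assumptions on the variations of $g$, see \citet{gt}.

\begin{coro}\label{coro:phi}
Let $g$ be a regular kernel with dynamic uniqueness, and let $P$ be a $g$-measure. Then
\[
\lim_{n\to\infty}\ \sup_{\x\in\X^-}\ \sup_{B\in\F_{[n,\infty)}}\big|P^{\x}[B]-P[B]\big|=0 .
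\]
In particular $P$ is the only $g$-measure, and it is $\phi$-mixing, hence $\beta$-mixing.
\end{coro}

The implication from (i) to (vii) deserves a comment. In the arXiv text of \citet{ggt}, to which our remarks refer (we have not compared the journal version), it is deduced from the assertion that
\begin{equation}\label{eq:D}
D=\Big\{\sup_n Z_n<\infty\Big\},\qquad\text{where}\quad Z_n(\omega)=\prod_{k=0}^{n-1}\frac{g(\omega_0^k\x)}{g(\omega_0^k\y)},
\end{equation}
belongs to $\T$. However, every factor of $Z_n$ may depend on $\omega_0$, and the assertion can fail. Take $S=\{-1,+1\}$ and let the symbol $+1$ have probability $\frac12+\frac1{r+3}$, where $r\in\{0,1,\ldots,\infty\}$ is the number of symbols emitted since the last $+1$. This kernel is regular. Let $\x$ be constantly $-1$ and $\y$ constantly $+1$. If $\omega$ is constantly $-1$, then $Z_n=(n+1)(n+2)/2$. If we change only $\omega_0$, then $Z_n=3/5$ for all $n\ge1$.

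The difficulty is not just a matter of null sets. Apart from the assertion on $D$, that deduction uses only (i), (v) and strong non-nullness, and these do not suffice.

\begin{prop}\label{prop:example}
There is a strongly non-null, discontinuous kernel which satisfies (i)--(vi) but neither (vii) nor (viii).
\end{prop}

Thus any proof that (i) implies (vii) must use continuity in an essential way. For strongly non-null kernels, the situation is as follows.
\begin{itemize}
\item Dynamic uniqueness $\Rightarrow$ domination.
\item Weak-$\ell^2$ criterion $\Leftrightarrow$ absolute continuity $\Rightarrow$ domination.
\item Domination and continuity $\Rightarrow$ uniform overlap.
\item Uniform overlap $\Rightarrow$ dynamic uniqueness and absolute continuity.
\item Without continuity, dynamic uniqueness $\nRightarrow$ weak-$\ell^2$ criterion.
\end{itemize}

\section{Proof of Theorem \ref{theo:main}}

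For $w\in S^n$ and $B\in\F^+$, let $[w]=\{\omega:\omega_0^{n-1}=w\}$ and
\[
B_w=\{\omega\in\X^+:(w_0,\ldots,w_{n-1},\omega_0,\omega_1,\ldots)\in B\}.
\]
Formula \eqref{eq:chain} gives
\begin{equation}\label{eq:markov}
\mu_{\x}[w]\ge\gamma^n\qquad\text{and}\qquad\mu_{\x}\big(B\mid[w]\big)=\mu_{w\x}(B_w).
\end{equation}
Identify $S$ with $\Z/|S|\Z$, and let $G=\{u_1,u_2,\ldots\}$ be the countable subgroup of finitely supported sequences in $\X^+$. A set $B\in\F^+$ lies in $\F_{[n,\infty)}$ exactly when $B_w$ is the same for all $w\in S^n$. Hence the tail events are the $G$-invariant Borel sets. In particular, $B+G\in\T$ for every $B\in\F^+$.

\subsection*{Proof of equivalences (i), (ii), and (iii)}

Condition (iii) implies (ii), since the supremum in (ii) is at most $\tilde P[\Theta>n]$. Condition (ii) implies (i), since $\T\subset\F_{[n,\infty)}$.

Assume (i). We match as much mass as possible along each translation $\tau_k\omega=\omega+u_k$ in turn. Starting from $\alpha_0=\mu_{\x}$ and $\beta_0=\mu_{\y}$, put
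\[
m_k=\alpha_{k-1}\wedge\tau_k^{-1}\beta_{k-1},\qquad\alpha_k=\alpha_{k-1}-m_k,\qquad\beta_k=\beta_{k-1}-\tau_km_k ,
\]
where maps act on measures by push-forward and $\wedge$ is the minimum of two measures. By construction $\alpha_k\perp\tau_k^{-1}\beta_k$. The unmatched parts $\alpha=\mu_{\x}-\sum_jm_j$ and $\beta=\mu_{\y}-\sum_j\tau_jm_j$ satisfy $0\le\alpha\le\alpha_k$ and $0\le\beta\le\beta_k$, so $\alpha\perp\tau_k^{-1}\beta$ for every $k$. A countable intersection then gives a set $B$ with $\alpha(B^c)=0$ and $\beta(B+G)=0$.

Now $m_k$ and $\tau_km_k$ agree on $\T$, so by (i) the same is true of $\alpha$ and $\beta$. Therefore
\[
\beta(\X^+)=\alpha(\X^+)=\alpha(B+G)=\beta(B+G)=0 .
\]
It follows that the sum over $k$ of the images of $m_k$ under $\omega\mapsto(\omega,\omega+u_k)$ is a coupling of $\mu_{\x}$ and $\mu_{\y}$ with $\Theta<\infty$ almost surely. Attaching the pasts $\x$ and $\y$ gives (iii). \qed

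\subsection*{Proof of equivalences (i), (iv), (v), (vii), (ix), and (x)}

Clearly (vii) implies (ix) and (iv) implies (i). Condition (v), applied to the uniform law on $\{\x,\y\}$, also implies (i). Three implications remain.

\medskip\noindent
\emph{(i) implies (ix).} Fix a past $\y$ and let $\nu(B)=\sum_{k\ge1}2^{-k}\mu_{\y}(B+u_k)$. If $\nu(B)=0$, then for every $\x$,
\[
\mu_{\x}(B)\le\mu_{\x}(B+G)=\mu_{\y}(B+G)=0 .
\]

\medskip\noindent
\emph{(ix) implies (x).} The densities of the measures $\mu_{\x}$ lie in the separable space $L^1(\nu)$. Hence there are pasts $\z_1,\z_2,\ldots$ such that the sets
\[
F_k=\big\{\x:\|\mu_{\x}-\mu_{\z_k}\|\le\tfrac14\big\}
\]
cover $\X^-$. Each $F_k$ is closed. Indeed, the supremum defining the norm may be restricted to sets $C$ depending on finitely many coordinates, and for these $\x\mapsto\mu_{\x}(C)$ is continuous by \eqref{eq:chain}.

By Baire's theorem some $F_k$ has an interior point. So there is a word $w$, of length $n$ say, such that $w\x\in F_k$ for every $\x$. In particular $\|\mu_{w\x}-\mu_{w\y}\|\le\frac12$ for all $\x,\y$. By \eqref{eq:markov}, every $B\in\F^+$ satisfies
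\[
\mu_{\x}(B^c)+\mu_{\y}(B)\ \ge\ \gamma^n\big(1-\mu_{w\x}(B_w)+\mu_{w\y}(B_w)\big)\ \ge\ \gamma^n/2 .
\]
This is (x) with $\delta=\gamma^n/2$.

\medskip\noindent
\emph{(x) implies (iv), (v) and (vii).} Suppose that $B\in\F^+$ and $\x,\y$ satisfy $\mu_{\x}(B)>0$ and $\mu_{\y}(B)<1$. By L\'evy's zero-one law, $\mu_{\x}(B\mid[\omega_0^{n-1}])\to1$ for $\mu_{\x}$-a.e.\ $\omega\in B$, and $\mu_{\y}(B\mid[\omega_0^{n-1}])\to0$ for $\mu_{\y}$-a.e.\ $\omega\notin B$. By \eqref{eq:markov}, there are thus words $v,w$ of the same length with
\[
\mu_{v\x}(B_v)>1-\delta/2\qquad\text{and}\qquad\mu_{w\y}(B_w)<\delta/2 .
\]
If $\mu_{\y}(B)=0$, then $\mu_{v\y}(B_v)=0$, contradicting (x). This proves (vii). If $B\in\T$, then $B_v=B_w$, again contradicting (x). So a tail event has probability $0$ from every past or probability $1$ from every past. Integrating over the past gives (iv) and (v). \qed

\subsection*{Proof of equivalence (v) and (vi)}

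Taking $A=B\in\T$ in the definition of mixing shows that (vi) implies (v). Conversely, for $B\in\F$ and $A\in\F_{[n,\infty)}$,
\[
\big|P^\lambda[A\cap B]-P^\lambda[A]P^\lambda[B]\big|\le\big\|P^\lambda[B\mid\F_{[n,\infty)}]-P^\lambda[B]\big\|_{L^1(P^\lambda)} .
\]
The reversed martingale on the right converges in $L^1$ to $P^\lambda[B\mid\T]$, which equals $P^\lambda[B]$ under (v). \qed

\subsection*{Proof of equivalence (vii) and (viii)}

This equivalence holds for each pair of pasts separately.

\begin{lemma}\label{lemma:ac}
Let $g$ be strongly non-null and $\x,\y\in\X^-$. Then $\mu_{\x}\ll\mu_{\y}$ if and only if \eqref{eq:l2} holds.
\end{lemma}

\begin{proof}
The variable $Z_n$ in \eqref{eq:D} is the density of $\mu_{\x}$ with respect to $\mu_{\y}$ on $\F_{[0,n-1]}$. It is a positive $\mu_{\y}$-martingale, so $\mu_{\y}(D)=1$. Hence $\mu_{\x}\ll\mu_{\y}$ implies $\mu_{\x}(D)=1$. The converse follows on letting $M\to\infty$ in
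\[
\mu_{\x}\big(B\cap\{\textstyle\sup_nZ_n\le M\}\big)\le M\mu_{\y}(B).
\]
This inequality holds for $B\in\F_{[0,n-1]}$ because $Z_n$ is the density there, and extends to $\F^+$ by the monotone class theorem.

It remains to show that $\mu_{\x}(D)=1$ is equivalent to \eqref{eq:l2}. Put
\[
p_k(a)=g(a\omega_0^{k-1}\x),\qquad q_k(a)=g(a\omega_0^{k-1}\y),\qquad\Delta_k=\sum_{a}\big(p_k(a)-q_k(a)\big)^2 ,
\]
so that the series in \eqref{eq:l2} is $\sum_{k\ge1}\Delta_k$. For real $t$, the $\mu_{\x}$-conditional expectation of $(Z_{k+1}/Z_k)^t$ given $\F_{[0,k-1]}$ is $c_k(t)=\sum_ap_k(a)^{1+t}q_k(a)^{-t}$. Thus $Z_n^t/\prod_{k<n}c_k(t)$ is a positive $\mu_{\x}$-martingale, and is almost surely bounded. We use two values of $t$:
\begin{align*}
c_k(1)&=1+\sum_a\frac{(p_k(a)-q_k(a))^2}{q_k(a)}\le e^{\Delta_k/\gamma},\\
c_k(-\tfrac12)&=1-\frac12\sum_a\Big(\sqrt{p_k(a)}-\sqrt{q_k(a)}\Big)^2\le e^{-\Delta_k/8}.
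\end{align*}
The second bound uses $|\sqrt p-\sqrt q|\ge|p-q|/2$ on $[0,1]$. So for $\mu_{\x}$-a.e.\ $\omega$ there is $K<\infty$ such that, for all $n$,
\[
K^{-1}\exp\Big(\frac14\sum_{k<n}\Delta_k\Big)\le Z_n\le K\exp\Big(\frac1\gamma\sum_{k<n}\Delta_k\Big).
\]
Hence $D$ and $\{\sum_k\Delta_k<\infty\}$ differ by a $\mu_{\x}$-null set.
\end{proof}

This completes the proof of Theorem \ref{theo:main}.

\section{Proof of Corollary \ref{coro:phi} and Proposition \ref{prop:example}}

\subsection*{Proof of Corollary \ref{coro:phi}}

Let $d_n(\x)=\sup_{B\in\F_{[n,\infty)}}|\mu_{\x}(B)-P[B]|$. Since $P$ is a mixture of the measures $P^{\y}$, condition (ii) and dominated convergence give $d_n(\x)\downarrow0$ for each $\x$. Fix $\varepsilon>0$. The sets $\{d_n\le\varepsilon\}$ cover $\X^-$, and they are closed for the same reason as the sets $F_k$. Baire's theorem gives an integer $n$ and a word $w$ of length $\ell\ge1$ with $d_n(w\x)\le\varepsilon$ for all $\x$.

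Cut the first $m\ell$ coordinates into $m$ blocks of length $\ell$. By \eqref{eq:markov}, the $\mu_{\x}$-probability that no block equals $w$ is at most $(1-\gamma^\ell)^m$. The complementary event is a disjoint union of cylinders $[v]$, where $v$ ends with $w$ and has length at most $m\ell$. For such $v$ and for $B\in\F_{[n+m\ell,\infty)}$, we have $B_v\in\F_{[n,\infty)}$, and $P[B_v]=P[B]$ by stationarity. Hence $|\mu_{\x}(B\mid[v])-P[B]|\le d_n(v\x)\le\varepsilon$, and
\[
\sup_{\x}d_{n+m\ell}(\x)\le\varepsilon+(1-\gamma^\ell)^m .
\]
This proves the uniform convergence. It shows that $P$ is the limit of the shifts of $P^{\x}$, so $P$ is unique. Finally, $\mu_{\x}$ is a version of the conditional law of the future given $\F^-$, so the $\phi$-mixing coefficient between $\F^-$ and $\F_{[n,\infty)}$ is at most $\sup_{\x}d_n(\x)$. \qed

\subsection*{Proof of Proposition \ref{prop:example}}

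Let $S=\{-1,+1\}$. Call a past $\x$ \emph{special} if it has an oldest symbol $+1$, at position $-k$ say, and $x_{-k}+\cdots+x_{-j}>0$ for all $1\le j\le k$. There are countably many special pasts. Let the next symbol be $+1$ with probability $1/2$ after a special past, and with probability $2/3$ after any other past. This defines a strongly non-null kernel. If $\y$ is constantly $+1$, then no $w\y$ is special. So $\mu_{\y}$ is the product measure $\pi$ giving probability $2/3$ to $+1$.

Start the chain from any $\x$. Once the current past is special, the sum of the symbols from the oldest $+1$ onwards moves as a simple symmetric random walk until it hits $0$. This happens almost surely, and no later past is special. Hence the series in \eqref{eq:l2} has almost surely finitely many nonzero terms, and $\mu_{\x}\ll\pi$ by Lemma \ref{lemma:ac}. Kolmogorov's zero-one law for $\pi$ now gives (i), (iv) and (v). Conditions (ii), (iii) and (vi) follow, since we derived them from (i) and (v) without using continuity.

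Now let $\z=(+1,-1,-1,\ldots)$ and
\[
N=\{\omega:1+\omega_0+\cdots+\omega_n>0\text{ for all }n\ge0\}.
\]
We have just seen that $\mu_{\z}(N)=0$, whereas $\mu_{\y}(N)=\pi(N)=1/2$ by the gambler's ruin formula. So (vii) fails, and (viii) fails by Lemma \ref{lemma:ac}. By Theorem \ref{theo:main}, the kernel is not continuous. \qed

\end{document}
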